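# Coadjoint $B$-orbits and Bruhat–Chevalley order on involutions in arbitrary type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main results

**1.1.** Let $G$ be a connected complex reductive group, $B$ a Borel subgroup, $U$ its unipotent radical, $\mathfrak n=\operatorname{Lie}U$, and $W$ the Weyl group. Denote by $\mathcal I\subseteq W$ the set of involutions, including the identity $e$. The restriction of Bruhat–Chevalley order $\le$ to $\mathcal I$ was studied by R. Richardson and T. Springer [RS] in connection with symmetric varieties.

M. Ignatyev discovered that this poset also appears in the coadjoint action of $B$ on $\mathfrak n^*$. He attached an orbit to an involution by writing it as a product of commuting reflections. He proved that the closure order on these orbits is Bruhat–Chevalley order in type $A$ [I1, Theorem 1.1] and in type $C$ [I2]. In types $B$ and $D$ he proved one implication for the so-called basis involutions, conjectured the other, and observed that the equivalence fails for general involutions [I3]. We know of no such theorem in the exceptional types.

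Outside types $A$ and $C$, the orbits themselves have to be changed (see Example 1.4). The purpose of this paper is to construct orbits that work in every type. For $u\in W$, put
$$E_u=\{\lambda\in\mathfrak n^*\mid \lambda(\mathfrak n\cap u\mathfrak n)=0\},\qquad V(u)=\overline{B.E_u}.$$
Let $*$ be the Demazure product on $W$, defined by $\overline{BuB}\cdot\overline{BvB}=\overline{B(u*v)B}$. The elements of the form $u*u^{-1}$ are exactly the involutions. Our main result is the following.

**Theorem 1.1.** *Let $G$ be of arbitrary type.*

i) *The variety $V(u)$ depends only on the involution $\sigma=u*u^{-1}$, and it contains a dense $B$-orbit $\Omega_\sigma$.*

ii) *For $\sigma,\tau\in\mathcal I$, one has $\Omega_\tau\subseteq\overline\Omega_\sigma$ if and only if $\tau\le\sigma$.*

The paper is organized as follows. In Subsection 1.2 we compare $\Omega_\sigma$ with Ignatyev's orbits. We recover the theorems of [I1], [I2] and obtain the conjecture on basis involutions from [I3]. In Subsection 1.3 we state two results on tangent cones to Schubert varieties. One proves A. Panov's conjecture for all reductive groups, and the other disproves [I1, Conjecture 1.11]. Section 2 contains the proof of the main theorem, modulo technical lemmas proved in Section 3. In Section 4 we give a dimension formula and counterexamples to both conjectures of [I1].

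**1.2.** Fix a maximal torus $T\subseteq B$. Let $\Phi\supseteq\Phi^+$ be the roots and the positive roots, and let $\mathfrak g$, $\mathfrak b$ be the Lie algebras of $G$, $B$. Root vectors $e_\beta$, $\beta\in\Phi^+$, form a basis of $\mathfrak n$, with dual basis $e_\beta^*$. Using an invariant form, we identify $\mathfrak n^*$ with $\mathfrak g/\mathfrak b$, so that $e_\beta^*$ is the class of $e_{-\beta}$. Then
$$E_u=(\mathfrak b+u\mathfrak b)/\mathfrak b=\langle e_\beta^*\mid \beta\in\Phi^+,\ u^{-1}\beta<0\rangle .$$
For a set $D\subseteq\Phi^+$ of pairwise orthogonal roots, put
$$\sigma_D=\prod_{\beta\in D}s_\beta,\qquad x_D=\sum_{\beta\in D}e_{-\beta}\in\mathfrak g,\qquad f_D=\sum_{\beta\in D}e_\beta^*\in\mathfrak n^*.$$
The orbits studied in [I1], [I2], [I3] are of the form $B.f_D$. We write $l$ for the length function on $W$.

**Theorem 1.2.** *Suppose that $D$ is strongly orthogonal and $(\operatorname{ad}x_D)^3=0$. Then $\Omega_{\sigma_D}=B.f_D$, and this orbit has dimension $l(\sigma_D)$.*

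In types $A$ and $C$, every involution equals $\sigma_D$ for a set $D$ of roots $\varepsilon_i\pm\varepsilon_j$, $2\varepsilon_i$ with disjoint sets of indices. This set is called the *support* of the involution. The same holds in types $B$ and $D$ for *basis* involutions, that is, those sending no $\varepsilon_i$ to $-\varepsilon_i$. In all these cases $x_D^2=0$ in the natural representation, so $(\operatorname{ad}x_D)^3=0$. Thus Theorem 1.1 contains the main theorems of [I1] and [I2], and it settles the conjecture from [I3]:

**Corollary 1.3.** *Let $\sigma,\tau$ be basis involutions in type $B_n$ or $D_n$, with supports $D,D'$. Then $B.f_{D'}\subseteq\overline{B.f_D}$ if and only if $\tau\le\sigma$.*

**Example 1.4** (cf. [I3]). Let $\Phi$ be of type $G_2$, $B_3$ or $D_4$, so that the longest element is $w_0=-1$. Let $\theta$ be the highest root, and $\alpha$ the unique simple root not orthogonal to $\theta$. Put $\gamma=\theta-\alpha$ and $\sigma=w_0s_\alpha$. Since $w_0s_\gamma$ moves $\theta$, we have $s_\alpha\le w_0s_\gamma$, that is, $s_\gamma\le\sigma$.

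If $\sigma_D=\sigma$, then $D$ consists of positive roots orthogonal to $\alpha$. These have height 3, while $\gamma$ has height 4. Hence $e_\gamma^*\notin\overline{B.f_D}$.

Every irreducible root system other than $A_n$ and $C_n$ has a standard parabolic subsystem of one of these three types. So, outside types $A$ and $C$, no choice of supports makes Theorem 1.1 ii) true for the orbits $B.f_D$.

**1.3.** Let $X_w=\overline{BwB}/B$ be a Schubert variety, and let $C_w\subseteq\mathfrak g/\mathfrak b=\mathfrak n^*$ be its reduced tangent cone at $p=B/B$. This cone is $B$-stable of dimension $l(w)$, and $v\le w$ implies $C_v\subseteq C_w$.

**Theorem 1.5.** *Let $\tau\in\mathcal I$ and $w\in W$. Then $\Omega_\tau\subseteq C_w$ if and only if $\tau\le w$.*

Since $\Omega_\tau\subseteq C_\tau$, we obtain the following.

**Corollary 1.6.** *For $\tau\in\mathcal I$ and $w\in W$, one has $C_\tau\subseteq C_w$ if and only if $\tau\le w$. In particular, distinct involutions have distinct tangent cones, even as sets.*

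The last assertion was conjectured by Panov on the basis of the computations in [EP]. For cones regarded as schemes, it was proved in types $A_n$, $F_4$, $G_2$ [EI] and $B_n$, $C_n$ [BIS]. Partial results were obtained in type $D_n$ [IS1] and in types $E_6$, $E_7$, $E_8$ [IS2]. Affine type $A$, which we do not consider, was recently treated in [BI].

Ignatyev conjectured that $C_\sigma=\overline\Omega_\sigma$ for every involution $\sigma\in S_n$ [I1, Conjecture 1.11]. Reducible tangent cones occur already in $S_5$ [FKMO], but not for involutions. We show that the conjecture is false.

**Theorem 1.7.** *Let $G=\mathrm{GL}_n(\mathbb C)$, $n\ge12$, and let*
$$\sigma=(10,1)(6,2)(12,3)(8,4)(9,5)(11,7).$$
*Then $C_\sigma$ is reducible. In particular, $C_\sigma\ne\overline\Omega_\sigma$.*

## 2. Proof of the Main Theorem

**2.1.** We first recall some standard facts (see [BB], [RS]). Let $S$ be the set of simple reflections, and $\alpha_s$ the simple root of $s\in S$. For $J\subseteq S$, let $W_J$ be the parabolic subgroup, $\Phi_J$ its root system and $w_0^J$ its longest element.

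The product $*$ is associative, and $s*u=\max(u,su)$. The formula $u\circ w=u*w*u^{-1}$ defines an action of $(W,*)$ on $W$, with $l(u\circ w)\le l(w)+2l(u)$. The double coset $W_JwW_J$ has a unique minimal element, and its unique maximal element is $w_0^J\circ w$. For $J=\{s\}$, we denote the minimal element by $w_s$. By the lifting property, the maps $w\mapsto w_s$ and $w\mapsto s\circ w$ preserve the order.

Let $\sigma\in\mathcal I$. We call $s$ a *descent* of $\sigma$ if $\sigma\alpha_s<0$, and an *ascent* otherwise. The double coset $\langle s\rangle\sigma\langle s\rangle$ contains exactly two involutions, $\sigma_s<s\circ\sigma$. The element $\sigma$ is the first of them if $s$ is an ascent, and the second if $s$ is a descent. There are two kinds of descents:

- $s$ is *real* if $\sigma\alpha_s=-\alpha_s$; then $\sigma_s=\sigma s$ has length $l(\sigma)-1$;
- $s$ is *complex* otherwise; then $\sigma_s=s\sigma s$ has length $l(\sigma)-2$.

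Put $r(\sigma)=\dim\ker(\sigma+1)$ and $L(\sigma)=(l(\sigma)+r(\sigma))/2$. In both cases $L(\sigma)=L(\sigma_s)+1$. Hence every involution occurs in a chain
$$e=\sigma_0<\sigma_1<\dots<\sigma_k=w_0,\qquad \sigma_i=t_i\circ\sigma_{i-1},\quad t_i\in S,\quad L(\sigma_i)=i.\tag{1}$$
In particular, every involution has the form $u\circ e=u*u^{-1}$.

The *Kostant cascade* $\mathcal K$ of $\Phi$ consists of the highest roots of the irreducible components, together with the cascade of the subsystem orthogonal to these roots. We use the following theorem [Ko]:

> The set $\mathcal K$ is strongly orthogonal and $\sigma_{\mathcal K}=w_0$. The orbit $B.f_{\mathcal K}$ is open in $\mathfrak n^*$. The orbit $U.f_{\mathcal K}$ has codimension $|\mathcal K|=r(w_0)$ in $\mathfrak n^*$.

Put $E_J=\langle e_\beta^*\mid\beta\in\Phi_J^+\rangle$. This is the cone $C_{w_0^J}$, and $B$ acts on it through a Borel subgroup of the Levi subgroup with root system $\Phi_J$. Therefore $B.f_{\mathcal K_J}$ is dense in $E_J$, where $\mathcal K_J$ is the cascade of $\Phi_J$.

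**2.2.** Let $P_s\supset B$ be the minimal parabolic subgroup of $s\in S$, with Lie algebra $\mathfrak p_s$. Let $\pi_s\colon\mathfrak g/\mathfrak b\to\mathfrak g/\mathfrak p_s$ be the projection; its kernel is $\mathbb Ce_{\alpha_s}^*$. For a closed $B$-stable set $Z\subseteq\mathfrak n^*$, put
$$m_sZ=\pi_s^{-1}\bigl(\overline{P_s.\pi_s(Z)}\bigr).$$
This is a variant of the monoid action of [RS]. The operator $m_s$ is idempotent, preserves inclusions and irreducibility, and satisfies $Z\subseteq m_sZ$.

**Lemma 2.1.** *Let $u,w\in W$ and $s\in S$.*

a) $m_sV(u)=V(s*u)$.

b) $m_sC_w\subseteq C_{s\circ w}$, *and* $V(u)\subseteq C_{u\circ e}$.

c) *If $\tau\in\mathcal I$ and $\tau\le u\circ e$, then $V(v)\subseteq V(u)$ for some $v$ with $v\circ e=\tau$.*

*Proof.* a) Put $v=s*u$. The preimage of $m_sV(u)$ in $\mathfrak g$ is the closure of $\mathfrak p_s+\operatorname{Ad}(P_suB)\mathfrak b$. Since $BvB$ is dense in $P_suB$, this is the closure of $\operatorname{Ad}(B)(\mathfrak p_s+v\mathfrak b)$. As $sv<v$, we have $e_{-\alpha_s}\in v\mathfrak b$. Hence $\mathfrak p_s+v\mathfrak b=\mathfrak b+v\mathfrak b$.

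b) The variety $X_{s\circ w}$ is the preimage of a $P_s$-stable subvariety under the smooth map $G/B\to G/P_s$. So $C_{s\circ w}$ is the preimage of a $P_s$-stable cone under $\pi_s$, and $m_sC_w\subseteq m_sC_{s\circ w}=C_{s\circ w}$. The second assertion follows from this and a) by induction on $l(u)$.

c) We use induction on $l(u)$; the case $u=e$ is trivial. Write $u=s*u'$ with $l(u')<l(u)$. Then $\tau_s\le(u\circ e)_s\le u'\circ e$. So there is $v'$ with $v'\circ e=\tau_s$ and $V(v')\subseteq V(u')$. One of the elements $v=v'$, $v=s*v'$ satisfies $v\circ e=\tau$. For it, $V(v)\subseteq m_sV(v')\subseteq V(u)$. $\square$

**2.3.** For $\sigma\in\mathcal I$, put
$$F_\sigma=\langle e_\beta^*\mid\beta\in\Phi^+,\ \sigma\beta=-\beta\rangle .$$
Lemma 3.2 below shows that $V(u)$ depends only on $\sigma=u\circ e$ and contains $F_\sigma$. Denote this irreducible variety by $V_\sigma$. Since $f_{\mathcal K}\in F_{w_0}$, Kostant's theorem and Lemma 2.1 give
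$$V_e=0,\qquad V_{w_0}=\mathfrak n^*,\qquad m_sV_\sigma=V_{s\circ\sigma},\qquad V_\sigma\subseteq C_\sigma.\tag{2}$$

For a closed irreducible $B$-stable set $Z\subseteq\mathfrak n^*$, let $d(Z)$ be the maximal dimension of a $U$-orbit in $Z$. Put
$$\psi(Z)=\dim Z-\tfrac12 d(Z).$$

**Proposition 2.2.** *For every $\sigma\in\mathcal I$, one has $\psi(V_\sigma)=L(\sigma)$, and $V_\sigma$ contains a dense $B$-orbit.*

*Proof.* Include $\sigma$ in a chain (1). We have $\psi(V_e)=0$. By Kostant's theorem,
$$\psi(V_{w_0})=l(w_0)-\tfrac12\bigl(l(w_0)-r(w_0)\bigr)=L(w_0)=k.$$
By Lemma 3.3, $\psi$ increases by at most 1 at each of the $k$ steps of the chain. Therefore it increases by exactly 1 at each step.

The same lemma now shows that if $V_{\sigma_i}$ has a dense orbit, then so does $V_{\sigma_{i-1}}$. It remains to recall that $V_{w_0}=\mathfrak n^*$ has a dense orbit. $\square$

**Proposition 2.3.** *Let $\tau\in\mathcal I$ and $w\in W$. If $V_\tau\subseteq C_w$, then $\tau\le w$.*

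*Proof.* We use downward induction on $l(\tau)$. If $\tau=w_0$, then $C_w=\mathfrak n^*$, so $l(w)=l(w_0)$ and $w=w_0$.

Otherwise, let $s$ be an ascent of $\tau$. By (2) and Lemma 2.1 b),
$$V_{s\circ\tau}=m_sV_\tau\subseteq m_sC_w\subseteq C_{s\circ w}.$$
By induction, $s\circ\tau\le s\circ w$. Hence $\tau=(s\circ\tau)_s\le(s\circ w)_s=w_s\le w$. $\square$

*Proof of Theorems 1.1 and 1.5.* Theorem 1.1 i) follows from Lemma 3.2 and Proposition 2.2. Thus $\overline\Omega_\sigma=V_\sigma$. If $\tau\le\sigma$, then $V_\tau\subseteq V_\sigma$ by Lemma 2.1 c). Conversely, if $V_\tau\subseteq V_\sigma$, then $V_\tau\subseteq C_\sigma$, and $\tau\le\sigma$ by Proposition 2.3.

Theorem 1.5 follows from Proposition 2.3 and from the inclusions $V_\tau\subseteq C_\tau\subseteq C_w$ for $\tau\le w$. $\square$

**2.4.** *Proof of Theorem 1.2.* Put $\sigma=\sigma_D$, $N=\operatorname{ad}x_D$ and $g=\exp x_D$. The rank one subgroups attached to the roots of $D$ commute with each other, so $g\in B\sigma B$. Hence $\mathfrak b\cap\operatorname{Ad}(g^{-1})\mathfrak b$ has codimension $l(\sigma)$ in $\mathfrak b$. Since $N^3=0$,
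$$\operatorname{Ad}(g)\,(1-N/2)=1+N/2.$$
The stabilizer of $f_D$ in $\mathfrak b$ is $\{\xi\in\mathfrak b\mid N\xi\in\mathfrak b\}$. The displayed identity shows that the invertible operator $1-N/2$ maps this stabilizer into $\mathfrak b\cap\operatorname{Ad}(g^{-1})\mathfrak b$. Therefore $\dim B.f_D\ge l(\sigma)$.

On the other hand, $f_D\in F_\sigma\subseteq V_\sigma$, and $V_\sigma\subseteq C_\sigma$ is irreducible of dimension at most $l(\sigma)$. So $B.f_D$ is dense in $V_\sigma$ and has dimension $l(\sigma)$. $\square$

## 3. Proofs of technical Lemmas

**3.1.** In this subsection we prove that $V(u)$ depends only on $u\circ e$. The reduction to a few parabolic subgroups follows the pattern of the word property for involutions due to M. Hansson and A. Hultman [HH]. We give a direct argument.

**Lemma 3.1.** *Let $\sigma\in\mathcal I$, and let $J$ be its set of descents.*

a) *If $\sigma\Phi_J=\Phi_J$, then $\sigma=w_0^J$.*

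b) *Let $I=\{s,t\}\subseteq J$, $s\ne t$. Suppose that either $\sigma\Phi_I\ne\Phi_I$, or $s,t$ are commuting real descents. Then there is $\rho\in\mathcal I$ such that $(sw_0^I)\circ\rho=\sigma_s$ and $(tw_0^I)\circ\rho=\sigma_t$.*

*Proof.* a) The element $\sigma w_0^J$ sends $\alpha_s$ to a positive root for $s\in J$. For $s\notin J$, the root $\sigma\alpha_s$ is positive and lies outside $\Phi_J$. The root $\sigma w_0^J\alpha_s$ differs from it by an element of $\mathbb Z\Phi_J$, so it is positive too. Hence $\sigma w_0^J=e$.

b) If $s,t$ are commuting real descents, take $\rho=\sigma st$.

Suppose that $\sigma\Phi_I\ne\Phi_I$, and put $m=l(w_0^I)$. The element $\sigma$ is maximal in $W_I\sigma W_I$. Let $\rho$ be the minimal element of this double coset; by uniqueness, it is an involution.

The element $x=\sigma w_0^I$ has length $l(\sigma)-m$. At most one root $\gamma\in\Phi_I^+$ satisfies $\sigma\gamma\in\Phi_I$. For every other $\gamma\in\Phi_I^+$, the root $\sigma\gamma$ is negative and lies outside $\Phi_I$, so $x^{-1}\gamma=w_0^I\sigma\gamma<0$. Hence the shortest element of $W_Ix$ has length at most $l(x)-(m-1)$. Thus $l(\rho)\le l(\sigma)-2m+1$.

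Consequently, $\sigma'=(sw_0^I)\circ\rho$ has length at most $l(\rho)+2(m-1)<l(\sigma)$. But $s\circ\sigma'=w_0^I\circ\rho=\sigma$, so $\sigma'=\sigma_s$. The same argument applies to $t$. $\square$

**Lemma 3.2.** *Let $\sigma\in\mathcal I$. The varieties $V(u)$ with $u\circ e=\sigma$ all coincide, and they contain $F_\sigma$.*

*Proof.* We use induction on $l(\sigma)$; the case $\sigma=e$ is trivial. Thus $V_\tau$ is defined for all involutions $\tau$ shorter than $\sigma$. The proof consists of five steps.

i) Let $J$ be the set of descents of $\sigma$. For $s\in J$, put $Z_s=m_sV_{\sigma_s}$. By Lemma 2.1 a), $Z_s=V(u)$ for some $u$ with $u\circ e=\sigma$.

It suffices to prove that all $Z_s$ are equal to one variety $Z\supseteq F_\sigma$. Indeed, let $u\circ e=\sigma$, and write $u=s*u'$ with $l(u')<l(u)$. Then $s\in J$ and $u'\circ e\in\{\sigma_s,\sigma\}$. By induction on $l(u)$, the variety $V(u)=m_sV(u')$ is $Z_s$ or $m_sZ_s$, and both are equal to $Z$.

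We will use two observations.

(A) *If $s,t$ are as in Lemma 3.1 b), then $Z_s=Z_t$.* Indeed, choose $v$ with $v\circ e=\rho$. Then
$$Z_s=m_sV\bigl((sw_0^I)*v\bigr)=V(w_0^I*v),$$
and the same holds for $Z_t$.

(B) *If $s$ is a complex descent, then $F_\sigma\subseteq Z_s$.* Indeed, $\sigma=s\sigma_ss$, so $s$ maps the positive roots negated by $\sigma_s$ onto those negated by $\sigma$. Hence a representative of $s$ in $P_s$ maps $\pi_s(F_{\sigma_s})$ onto $\pi_s(F_\sigma)$. By induction, $F_{\sigma_s}\subseteq V_{\sigma_s}$.

ii) Suppose that $\sigma\Phi_J\ne\Phi_J$. Choose $s\in J$ with $\sigma\alpha_s\notin\Phi_J$. Then (A) gives $Z_t=Z_s$ for all $t\in J$, and (B) gives $F_\sigma\subseteq Z_s$.

iii) By Lemma 3.1 a), we may now assume that $\sigma=w_0^J$. Then $F_\sigma\subseteq E_J$, and $Z_s\subseteq C_\sigma=E_J$ for all $s\in J$. Call $s$ *full* if $Z_s=E_J$. By Kostant's theorem, $s$ is full as soon as $f_{\mathcal K_J}\in Z_s$. We will show that every $s\in J$ is full.

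Suppose that there is a complex descent $s$. Since $f_{\mathcal K_J}\in F_\sigma$, all complex descents are full by (B). Let $t$ be a real descent. The simple root $-\sigma\alpha_s$ differs from $\alpha_s$ and from $\alpha_t$. So (A) applies to $s,t$, and $t$ is full.

iv) It remains to treat the case in which $\sigma=w_0^J$ acts on $\Phi_J$ as $-1$. The recursion defining $\mathcal K_J$ then passes only through standard parabolic subsystems with longest element $-1$, so it ends with components of type $A_1$. Thus $\mathcal K_J$ contains a simple root $\alpha_a$, $a\in J$.

Put $H=V_{\sigma a}$. By induction,
$$f_{\mathcal K_J}-e_{\alpha_a}^*\in F_{\sigma a}\subseteq H .$$
Hence $\pi_a(H)$ contains $\pi_a(f_{\mathcal K_J})$ and is dense in $\pi_a(E_J)$. It follows that $a$ is full and that $\dim H\ge\dim E_J-1$. Since $H\subseteq C_{\sigma a}$, we conclude that $H$ is a hypersurface in $E_J$.

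Suppose that some $t\in J\setminus\{a\}$ commutes with $a$. Then $t$ is full by (A). Also $m_tH=H$, because $t$ is a descent of $\sigma a$. Since $m_tV_{\sigma t}=E_J$, we get $V_{\sigma t}\not\subseteq H$. By Lemma 2.1 c), every $Z_s$ contains both $H$ and $V_{\sigma t}$. As $Z_s$ is irreducible, $Z_s=E_J$.

v) Finally, suppose that $a$ is joined to all other nodes of the Dynkin diagram of $J$. Since $w_0^J=-1$, the type of $J$ is one of $A_1$, $B_2$, $G_2$, $B_3$, $C_3$, $D_4$. In the last three types the central node $\varepsilon_2-\varepsilon_3$ does not belong to the cascade, so these types do not occur. In type $A_1$ there is nothing left to prove.

So let $J=\{a,s\}$ be of type $B_2$ or $G_2$. Let $\theta$ be the highest root and $\beta$ the highest short root of $\Phi_J$. Then $\mathcal K_J=\{\theta,\alpha_a\}$, the difference $\gamma=\theta-\beta$ is a positive root, and $\beta-\gamma=\alpha_a$.

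We have $Z_s=V(u)$, where $u=sas$ in type $B_2$ and $u=sasa$ in type $G_2$. In both cases $E_u$ contains $e_\theta^*$ and $e_\beta^*$. Put
$$v_0=e_\theta^*,\qquad v_1=e_\gamma.v_0\in\mathbb C^\times e_\beta^*,\qquad v_2=e_\gamma.v_1\in\mathbb C^\times e_{\alpha_a}^*.$$
Since $e_\gamma.v_2=0$, the variety $Z_s$ contains
$$\exp(-e_\gamma).(v_0+v_1)=v_0-v_2/2 .$$
This form is $T$-conjugate to $f_{\mathcal K_J}$. So $s$ is full. $\square$

**3.2.** The next lemma describes one application of $m_s$. Its proof combines Kirillov's comparison of the coadjoint orbits of a nilpotent Lie algebra and of an ideal of codimension one [Ki] with the usual analysis of $B$-orbits inside an orbit of a minimal parabolic subgroup (cf. [Kn]).

**Lemma 3.3.** *Let $Z\subseteq\mathfrak n^*$ be closed, irreducible and $B$-stable, and let $Z'=m_sZ$. Then $\psi(Z')\le\psi(Z)+1$. If equality holds and $Z'$ has a dense $B$-orbit, then $Z$ has a dense $B$-orbit.*

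*Proof.* Write $P$, $\mathfrak p$, $\pi$, $\alpha$ for $P_s$, $\mathfrak p_s$, $\pi_s$, $\alpha_s$. Let $U'$ be the unipotent radical of $P$, and $\mathfrak n'$ its Lie algebra. Then $\mathfrak n=\mathfrak n'\oplus\mathbb Ce_\alpha$, and $\pi$ is the restriction map $\mathfrak n^*\to\mathfrak n'^*$.

Put $Y=\overline{\pi(Z)}$ and $Y'=\overline{P.Y}$. Then $\dim Z'=\dim Y'+1$ and $\dim Y'\le\dim Y+1$. Let $d$ be the maximal dimension of a $U'$-orbit in $Y$. As $U'$ is normal in $P$, this is also the maximal dimension of a $U'$-orbit in $Y'$. Put $\psi_0=\dim Y-d/2$.

i) Let $x\in\mathfrak n^*$ and $y=\pi(x)$. The skew-symmetric form $x([\cdot,\cdot])$ on $\mathfrak n$ has rank $\dim U.x$. Its restriction to the hyperplane $\mathfrak n'$ has rank $\dim U'.y$. Let $\mathfrak n_x$ be the radical of the form. It is the stabilizer of $x$ in $\mathfrak n$, and its annihilator is $\mathfrak n.x$. There are two possibilities.

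(I) $\mathfrak n_x\subseteq\mathfrak n'$. Then $\dim U.x=\dim U'.y+2$ and $e_\alpha^*\in\mathfrak n.x$.

(II) $\mathfrak n_x+\mathfrak n'=\mathfrak n$. Then $\dim U.x=\dim U'.y$ and $e_\alpha.y\in\mathfrak n'.y$.

In particular, each of $d(Z)$, $d(Z')$ is equal to $d$ or $d+2$.

ii) We claim that $\psi(Z)\ge\psi_0$. If $d(Z)=d$, this is clear, and equality means that $\dim Z=\dim Y$. If $d(Z)=d+2$, then a general point of $Z$ is of type (I). So $e_\alpha^*$ is tangent to $Z$ at a general point, $\dim Z=\dim Y+1$, and $\psi(Z)=\psi_0$.

iii) We claim that $\psi(Z')\le\psi_0+1$. If $d(Z')=d+2$, this follows from $\dim Z'\le\dim Y+2$.

Suppose that $d(Z')=d$. Let $Y'_0=\{y\in Y'\mid\dim U'.y=d\}$; this set is open and $P$-stable. Every point lying over $Y'_0$ is of type (II). Hence the subspace
$$\{\xi\in\mathfrak p\mid \xi.y\in\mathfrak n'.y\text{ for all }y\in Y_0'\}$$
contains $e_\alpha$. It is $P$-stable, so it also contains $e_{-\alpha}$. Thus $\mathfrak p.y=\mathfrak b.y$ for $y\in Y'_0$, that is, $B.y$ is dense in $P.y$. Since $Y\cap Y'_0$ is dense in $Y$, we get $Y'=Y$ and $\psi(Z')=\psi_0+1$.

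Steps ii) and iii) prove the inequality of the lemma.

iv) Suppose that equality holds and that $Z'$ has a dense $B$-orbit. Then $\psi(Z)=\psi_0$, and $Y'$ has a dense $B$-orbit. Let $O\cong P/K$ be the $P$-orbit containing it. The $B$-orbits on $O$ correspond to the $K$-orbits on $B\backslash P\cong\mathbb P^1$. One of them is dense, so there are only finitely many. The set $O$ is open in $Y'$ and meets $P.Y$, so it meets $Y$. Hence $Y$ has a dense $B$-orbit.

Take a general point $x\in Z$, so that $y=\pi(x)$ lies in this orbit. By ii), there are two cases. If $\dim Z=\dim Y$, then $\dim B.x\ge\dim B.y=\dim Z$. Otherwise $x$ is of type (I), and
$$\dim\mathfrak b.x=\dim\mathfrak b.y+1=\dim Z .$$
In both cases $B.x$ is dense in $Z$. $\square$

## 4. Concluding remarks

**4.1.** All $U$-orbits in $\Omega_\sigma$ have dimension $d(V_\sigma)$. So Proposition 2.2 and (2) give the following dimension formula.

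**Proposition 4.1.** *Let $\sigma\in\mathcal I$, and let $\Theta\subseteq\Omega_\sigma$ be a $U$-orbit. Then*
$$2\dim\Omega_\sigma-\dim\Theta=l(\sigma)+r(\sigma),\qquad \dim\Omega_\sigma\le l(\sigma).$$

In the situation of Theorem 1.2 we get $\dim\Omega_\sigma=l(\sigma)$ and $\dim\Theta=l(\sigma)-r(\sigma)$. In type $A$, these are [I1, Proposition 4.1] and the formula of Panov used in its proof.

In general the inequality can be strict. In type $G_2$ with $\alpha_1$ short, take $u=s_1s_2s_1$, so that $\sigma=u\circ e$ has length 5. Every form in $V(u)$ vanishes on the highest root vector. Its restriction to $\langle e_{\alpha_2+k\alpha_1}\mid 0\le k\le3\rangle$ is a binary cubic with zero discriminant. Thus $\dim\Omega_\sigma\le4$.

**4.2.** We now turn to the relation between $\overline\Omega_\sigma$ and $C_\sigma$. The first is built from tangents to $X_{u^{-1}}$, and the second from limits of its secants. This gives a sufficient condition for them to be equal.

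**Proposition 4.2.** *If $\sigma=u*u^{-1}$ and $X_{u^{-1}}$ is smooth, then $C_\sigma=\overline\Omega_\sigma$.*

*Proof.* The variety $X_\sigma$ is the union of the translates $hX_{u^{-1}}$ over $hB\in X_u$. Each of these translates is smooth and contains $p$.

A vector $x\in C_\sigma$ is a limit of rescaled secants from $p$ to points $p_k\in h_kX_{u^{-1}}$, where $p_k\to p$. Since $X_u$ is compact, we may assume that $h_k\to h\in\overline{BuB}$. By smoothness, $x\in T_p(hX_{u^{-1}})$. This tangent space depends continuously on $h$, and it lies in $B.E_u$ for $h\in BuB$. Hence $x\in V(u)$. $\square$

The proof of Theorem 1.7 exploits the singularity found by M. Kashiwara and Y. Saito [KS]. Up to notation, it is the cone defined by (4) below. The key point is that a general vector of the ambient space is a difference of two points of this cone.

*Proof of Theorem 1.7.* Neither the Schubert variety nor the orbit changes under the standard embedding $\mathrm{GL}_{12}\subseteq\mathrm{GL}_n$, so let $n=12$. We identify $\mathfrak n^*$ with the space of strictly lower-triangular matrices. In one-line notation,
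$$\sigma=[10,6,12,8,9,2,11,4,5,1,7,3],\qquad l(\sigma)=46 .$$
Let $Z\subset\mathfrak n^*$ be the $B$-stable subspace defined by
$$A_{ij}=0\quad\text{if } i\ge7,\ j\le2,\quad\text{or if } i\ge11,\ j\le6 .$$
Its dimension is $66-20=46=\dim C_\sigma$. The support of $\sigma$ contains $(10,1)$, so $\Omega_\sigma\not\subseteq Z$. It therefore suffices to prove that $Z\subseteq C_\sigma$.

i) Divide all matrices into $2\times2$ blocks, and let $P$ be the group of invertible block upper-triangular matrices. Put $F_i=\mathbb C^{2i}$. Since $s_1,s_3,\dots,s_{11}$ are descents of $\sigma$, the variety $\overline{B\sigma B}\subset G$ is $P\times P$-stable. It is defined by the conditions (see [F])
$$\dim(gF_j\cap F_i)\ge\dim(\sigma F_j\cap F_i)\quad\text{for all } i,j .$$

Let $r_{ij}(g)$ be the rank of the submatrix of $g$ in block rows $\ge i$ and block columns $\le j$. Then $\dim(gF_j\cap F_i)=2j-r_{i+1,j}(g)$. Replacing $g$ by $g^{-1}$ interchanges $i$ and $j$ in this dimension, and $\sigma^{-1}=\sigma$. So $g\in\overline{B\sigma B}$ if and only if $r_{ij}(g^{\pm1})\le r_{ij}(\sigma)$ for all $i>j$. The numbers $r_{ij}(\sigma)$ are
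$$\begin{array}{c|ccccc}
i\backslash j&1&2&3&4&5\\ \hline
2&2\\
3&2&4\\
4&1&3&4\\
5&1&2&3&4\\
6&0&1&1&2&2
\end{array}$$
By comparing the sizes of the submatrices, we see that all these inequalities follow from
$$r_{61}=0,\qquad r_{41}\le1,\qquad r_{63}\le1,\qquad r_{52}\le2,\qquad r_{43}\le4.\tag{3}$$

ii) Fix $2\times2$ matrices $p_1,p_2,q_1,q_2$. For $2\times 2$ matrices $a_1,a_2,b_1,b_2$, put
$$g(a,b)=\begin{pmatrix}
1&0&0&0&0&0\\
p_1&1&0&0&0&0\\
p_2&0&1&0&0&0\\
a_2&0&1&1&0&0\\
a_1&1&0&0&1&0\\
0&b_1&b_2&q_2&q_1&1
\end{pmatrix}.$$
This matrix has $r_{52}=2+\operatorname{rk}(b_1a_1)$ and $r_{43}=4+\operatorname{rk}(b_1a_1+b_2a_2)$. So it satisfies (3) provided that
$$\operatorname{rk}\begin{pmatrix}a_1\\a_2\end{pmatrix}\le1,\qquad \operatorname{rk}\begin{pmatrix}b_1&b_2\end{pmatrix}\le1,\qquad b_1a_1=b_2a_2=0.\tag{4}$$

Put $\tilde a_i=a_i-p_i$ and $\tilde b_i=b_i-q_i$. Direct inversion shows that $g(a,b)^{-1}$ agrees with $2-g(\tilde a,\tilde b)$ outside the block $(6,1)$. That block equals $\sum_i(b_ia_i-\tilde b_i\tilde a_i)$. Hence $g(a,b)\in\overline{B\sigma B}$ whenever both $(a,b)$ and $(\tilde a,\tilde b)$ satisfy (4).

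iii) Suppose that $p_i,q_i$ are general. Then the matrices $c_i=q_ip_i$ are invertible, and $c_2^{-1}c_1$ is diagonalizable. Choose a projector $\epsilon$ of rank one commuting with $c_2^{-1}c_1$. Then $\eta=c_i\epsilon c_i^{-1}$ does not depend on $i$. Put
$$a_i=p_i\epsilon,\qquad b_i=(1-\eta)q_i,\qquad\text{so that}\qquad \tilde a_i=-p_i(1-\epsilon),\qquad \tilde b_i=-\eta q_i.$$
The rank conditions in (4) hold for both pairs. Moreover,
$$b_ia_i=c_i(1-\epsilon)\epsilon=0,\qquad \tilde b_i\tilde a_i=c_i\epsilon(1-\epsilon)=0 .$$
Thus $g(a,b)\in\overline{B\sigma B}$.

iv) Conjugate $g(a,b)$ by the block diagonal matrix $\operatorname{diag}(1,t,t,t^2,t^2,t^3)$. We obtain a curve $1+tA+O(t^2)$ of lower unitriangular matrices in $\overline{B\sigma B}$, where $A=g(0,0)-1$.

Two further operations keep the curve lower unitriangular and inside $\overline{B\sigma B}$. First, conjugate it by the permutation $(8,7)(10,9)\in P$. Then multiply it by $1+t(xe_{2,1}+ye_{12,11})\in P$, where $x,y\in\mathbb C$ and $e_{i,j}$ are matrix units.

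Call the submatrix with indices $3,\dots,10$ the *central part* of a matrix. The tangent vectors of the resulting curves form a dense subset of the set of all matrices in $Z$ with central part
$$e_{10,3}+e_{9,4}+e_{8,5}+e_{7,6}.$$
So this whole set lies in $C_\sigma$.

The displayed matrix is the form $f_{\mathcal K}$ for the central subgroup of type $\mathrm{GL}_8$. The Borel subgroup of this $\mathrm{GL}_8$ preserves $Z$ and $C_\sigma$, and the orbit of $f_{\mathcal K}$ under it is dense among central parts. Hence $Z\subseteq C_\sigma$. $\square$

The equality $C_\sigma=\overline\Omega_\sigma$ holds for all involutions in $S_n$ when $n\le5$ [I1]. We do not know whether $n=12$ is the first value for which it fails.

**4.3.** The second conjecture of Ignatyev [I1, Conjecture 4.4] proposes equations for $\overline\Omega_\sigma$ in type $A$. They are of two kinds. The first kind bounds the ranks of the south-west submatrices below the diagonal by the corresponding ranks for $\sigma$. The second kind consists of certain quadratic equations, which are absent when $\sigma(1)=n$.

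This conjecture is also false. For $\sigma=(6,1)(4,2)(5,3)\in S_6$, the only nontrivial condition is
$$A_{51}A_{62}=A_{52}A_{61}.$$
It defines a variety of dimension 14, whereas $\dim\Omega_\sigma=l(\sigma)=13$. Theorem 1.1 parametrizes $\overline\Omega_\sigma$ in every type, but finding its equations remains an open problem.

## References

[BB] A. Björner, F. Brenti. *Combinatorics of Coxeter groups*. Graduate Texts in Math. 231, Springer, 2005.

[BIS] M.A. Bochkarev, M.V. Ignatyev, A.A. Shevchenko. Tangent cones to Schubert varieties in types $A_n$, $B_n$ and $C_n$. arXiv:1310.3166.

[BI] S. Bondar, M. Ignatev. Tangent cones to Schubert varieties for Kac–Moody groups. arXiv:2608.16493.

[EI] D.Yu. Eliseev, M.V. Ignatyev. Kostant–Kumar polynomials and tangent cones to Schubert varieties for involutions in $A_n$, $F_4$ and $G_2$. arXiv:1210.5740.

[EP] D.Yu. Eliseev, A.N. Panov. Tangent cones of Schubert varieties for $A_n$ of lower rank. arXiv:1109.0399.

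[FKMO] D. Fuchs, A. Kirillov, S. Morier-Genoud, V. Ovsienko. On tangent cones of Schubert varieties. arXiv:1606.07846.

[F] W. Fulton. Flags, Schubert polynomials, degeneracy loci, and determinantal formulas. Duke Math. J. 65 (1992), 381–420.

[HH] M. Hansson, A. Hultman. A word property for twisted involutions in Coxeter groups. J. Combin. Theory Ser. A 161 (2019), 220–235.

[I1] M.V. Ignatyev. Combinatorics of $B$-orbits and Bruhat–Chevalley order on involutions. arXiv:1101.2189.

[I2] M.V. Ignatyev. The Bruhat–Chevalley order on involutions of the hyperoctahedral group and combinatorics of $B$-orbit closures. arXiv:1112.2624.

[I3] M.V. Ignatyev. On involutions in the Weyl group and $B$-orbit closures in the orthogonal case. arXiv:1810.02703.

[IS1] M.V. Ignatyev, A.A. Shevchenko. On tangent cones to Schubert varieties in type $D_n$. arXiv:1410.4025.

[IS2] M.V. Ignatyev, A.A. Shevchenko. On tangent cones to Schubert varieties in type $E$. arXiv:2007.04110.

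[KS] M. Kashiwara, Y. Saito. Geometric construction of crystal bases. Duke Math. J. 89 (1997), 9–36.

[Ki] A.A. Kirillov. Unitary representations of nilpotent Lie groups. Russian Math. Surveys 17 (1962), no. 4, 53–104.

[Kn] F. Knop. On the set of orbits for a Borel subgroup. Comment. Math. Helv. 70 (1995), 285–309.

[Ko] B. Kostant. The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group. arXiv:1101.5382.

[RS] R.W. Richardson, T.A. Springer. The Bruhat order on symmetric varieties. Geom. Dedicata 35 (1990), 389–436.
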